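\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\dv}{\mathop{\rm div}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}

\begin{document}
\title{\bf Necessary and sufficient conditions for the Anderson theorem in superfluid $^3$He in aerogel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The superfluid transition of $^3$He in a given pore space is treated in the quasiclassical weak-coupling theory, without averaging over the positions of the strands. The transition temperature keeps its bulk value, at any porosity, if the walls are specular and invariant under a continuous translation, rotation or screw motion. A twisted bundle of helical strands is an example. For bounded and periodic pore spaces there are no other cases. For an arbitrary aerogel of thin, well separated strands, the shift of the transition is the lowest eigenvalue of an explicit differential operator, with a relative error that vanishes uniformly in the dilute limit. This gives a criterion for non-periodic aerogels, and the shifts caused by tilt and by diffuse reflection.
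\end{abstract}

\section{Introduction}

Non-magnetic impurities leave the transition temperature $T_c$ of an $s$-wave superconductor unchanged \cite{And,AG} and, as a rule, lower that of a $p$-wave superfluid \cite{Lar}. The polar phase of $^3$He is an exception. Its order parameter $A_{\alpha j}\propto d_\alpha m_j$ contains a single real orbital vector $m$. This phase was predicted for stretched aerogel \cite{AI}. It was observed in nafen, an aerogel of long and nearly parallel strands, when the strands were coated with $^4$He \cite{D1,D2}. Fomin \cite{F1} showed, by the averaging technique of Abrikosov and Gor'kov, that straight, parallel, specular strands leave $T_c$ of the polar phase at its bulk value $T_{c0}$.

The statement was later extended to the gap at all temperatures \cite{F2,Elt}. It was also recognized there that it rests on conservation of the longitudinal momentum in each realization of the ideal aerogel. Departures from the ideal model have been studied numerically in the averaged Born approximation \cite{HTI}, and in the Ginzburg--Landau theory with fitted cross-sections \cite{RWS}. Magnetic scattering is treated in Refs.~\cite{Min,Sur}. Among containers, a flat specular wall is known to be harmless for the tangential components of the order parameter \cite{AdGR}. Huang and Yip found $T_c=T_{c0}$ in a specular disc \cite{HY1} and a suppression in a rectangle, which they tentatively attributed to its corners \cite{HY2}.

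These works leave two questions open. Which arrangements of walls preserve $T_c$? And how far does $T_c$ fall in an individual sample that is close to such an arrangement? The second question is not settled by ordinary perturbation theory. For nearly parallel strands the first-order shift can be much smaller than the square of the pair-breaking parameter, and the order parameter can bend to follow the strands.

Section 2 answers the first question for all bounded and periodic pore spaces. The translation case and the disc are the known results just quoted; the screw motions and the converse are, to our knowledge, new. Section 3 answers the second question for dilute aerogels, periodic or not. Section 4 applies the answer to tilted, rough and wavy strands.

We use the method of classical trajectories in the form of Ref.~\cite{AdGR}. The relation between robust pairing and conserved quantities is familiar as ``superconducting fitness'' \cite{RS}. The converse uses ideas from Korn's inequality, in its versions for specular containers in kinetic theory \cite{DV} and for nonlocal elasticity \cite{MD}. The inequalities that we need are proved below.

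\section{Theorem}

Let the liquid fill a connected region $\Omega$ bounded by a smooth non-empty surface $\Sigma$, with unit normal $n$ pointing into the liquid. The walls are non-magnetic, pores and strands are wide compared with the Fermi wavelength, and the pairing interaction is that of the bulk. We put $\hbar=k_B=1$.

The state $X=(r,k)$ of a quasiparticle consists of its position and its direction of motion, $|k|=1$. The state after a path of length $s$ is $X_s$. At a point $w\in\Sigma$ the reflection is diffuse (by the cosine law) with probability $p(w)$, a continuous function, and specular otherwise. This motion is reversible and preserves the measure $d^3r\,dk/4\pi$. We write $\av{\dots}$ for the integral over $X_0$ with this measure, averaged over diffuse reflections, and $\langle\dots\rangle$ for the average over $k$. The distance to the next wall is $l(r,k)$.

A sum over the reflections $k\to k'$ on a path of length $s$ obeys the usual flux formula
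\begin{equation}
\av{\textstyle\sum_j f(w_j,k_j,k_j')}=s\int_\Sigma d\Sigma\int d\gamma\,f .
\label{flux}
\end{equation}
Here $d\gamma$ is $|k\cdot n|\,dk/4\pi$ times the probability of $k'$, and its total weight is $1/4$. For either kind of reflection, both $-k$ and $k'$ follow the cosine law. Under that law the mean of $k'\cdot n$ is $2/3$ and its mean square is $1/2$. Hence, for any vector $a$,
\begin{equation}
\begin{gathered}
\int d\gamma\,[a\cdot(k'-k)]^2=\tfrac12\,a\cdot Sa,\\
S=(1-p)\,n\otimes n+p\left[\tfrac{17}{18}\,n\otimes n+\tfrac14(1-n\otimes n)\right].
\end{gathered}
\label{S}
\end{equation}

In the linear problem the spin components separate. Each has the gap function $\Delta(X)=A(r)\cdot k$. The solution of the linearized Eilenberger equation at the frequency $\omega_m=(2m+1)\pi T$, and the self-consistency condition, are
\[
f_m=\frac{2}{v_F}\int_0^\infty e^{-2\omega_ms/v_F}\Delta(X_{-s})\,ds,\qquad
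A\ln\frac{T}{T_{c0}}=2\pi T\sum_{m\ge0}\Big(3\langle kf_m\rangle-\frac{A}{\omega_m}\Big),
\]
with $f_m$ averaged over diffuse reflections. Reversibility makes the kernel real and symmetric, so we take $A$ real. Multiply the second equation by $A$, integrate, and use
$2\av{\Delta^2}-2\av{\Delta(X_0)\Delta(X_s)}=\av{[\Delta(X_s)-\Delta(X_0)]^2}$.
The quadratic part of the free energy is then proportional to $\ln(T/T_{c0})\|A\|^2+D_\xi[A]$, where $\|A\|^2=\int_\Omega|A|^2$, $\xi=v_F/2\pi T$, and
\begin{equation}
D_\xi[A]=3\int_0^\infty K(s)\av{[\Delta(X_s)-\Delta(X_0)]^2}\,ds,\qquad
K(s)=\frac{1}{2\xi\sinh(s/\xi)} .
\label{D}
\end{equation}
By definition $T_c$ is the supremum of the temperatures at which this quadratic part can be negative. Since $D_\xi\ge0$, always $T_c\le T_{c0}$. We put
\[
\delta=\ln\frac{T_{c0}}{T_c},\qquad \lambda(\xi)=\inf_A\frac{D_\xi[A]}{\|A\|^2},\qquad
\lambda_0=\lambda(\xi_0),\qquad \xi_0=\frac{v_F}{2\pi T_{c0}} .
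\]

The process $\Delta(X_s)$ is stationary, so the bracket in Eq.~(\ref{D}) is a positive superposition of functions $2(1-\cos\nu s)$. For each of them
\[
\int_0^\infty 2(1-\cos\nu s)K\,ds=\sum_{m\ge0}\frac{2}{2m+1}\,\frac{\nu^2\xi^2}{(2m+1)^2+\nu^2\xi^2}.
\]
It follows that
\begin{equation}
\lambda(\xi)\le\lambda(\xi')\le(\xi'/\xi)^2\lambda(\xi)\qquad\text{for }\xi'\ge\xi .
\label{scale}
\end{equation}
At $T=T_{c0}e^{-x}$ with $x>0$, the normal state is therefore stable if $x\le\lambda_0$ and unstable if $x>e^{2x}\lambda_0$. Thus
\begin{equation}
\delta\ge\lambda_0,\qquad\text{and}\qquad \delta\le\lambda_0e^{6\lambda_0}\quad\text{if }\lambda_0\le1/6 .
\label{delta}
\end{equation}
In particular, $T_c=T_{c0}$ if and only if $\lambda_0=0$.

\medskip\noindent{\it Sufficiency.}
Between reflections $d\Delta/ds=k\cdot ek$, where $e_{ij}=(\partial_iA_j+\partial_jA_i)/2$. If $SA=0$ on the walls, $\Delta$ has no jumps. The Cauchy inequality and the invariance of the measure then bound the bracket in Eq.~(\ref{D}) by $s^2\int_\Omega\langle(k\cdot ek)^2\rangle$. Since $\int s^2K\,ds=7\zeta(3)\xi^2/4$,
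\begin{equation}
D_\xi[A]\le\kappa_1\xi^2\int_\Omega\left[2\tr e^2+(\tr e)^2\right],\qquad \kappa_1=\frac{7\zeta(3)}{20}.
\label{tang}
\end{equation}

Call $M(r)=a+b\times r$ a rigid field; for such fields $e=0$. The region $\Omega$ is invariant under the motion generated by $M$ exactly when $M\cdot n=0$ on $\Sigma$. Suppose this holds for some $M\ne0$, and that $p=0$. Then $M\cdot k$ is constant along every trajectory, and $A=M$ solves the gap equation at $T_{c0}$. For a normalizable trial field take $A=e^{-|r|/L}M$. Equation~(\ref{tang}) gives $\lambda_0\le3\kappa_1\xi_0^2/L^2$ for every $L$, so $\lambda_0=0$.

\medskip\noindent{\it Necessity.}
Let $D^O$ be the part of $D_{\xi_0}[A]$ due to trajectories that start in a set $O$. We first show that for every bounded $O$ there are a bounded $O'$ and a constant $C$ such that each $A$ admits a rigid field $M$ with
\begin{equation}
\int_{O\cap\Omega}|A-M|^2\le C D^{O'} .
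\label{korn}
\end{equation}

Put $g(x,y)=[A(x)-A(y)]\cdot(x-y)$. A pair of points joined by a segment in $\Omega$ contributes $g^2$ to Eq.~(\ref{D}) with the weight $3K(s)/4\pi s^4$, where $s=|x-y|$. This weight is bounded below for bounded $s$. Take a ball $B\subset\Omega$, put the origin at its centre, and define
\[
I=\int_By_1^2\,d^3y,\qquad P_{ij}=\int_By_iA_j\,d^3y,\qquad c_i=\int_B(A\cdot y)\,y_i\,d^3y .
\]
Direct integration gives
\[
IA_i(x)=c_i-P_{ij}x_j-\int_Bg(x,y)\,y_i\,d^3y,\qquad
I(P_{ij}+P_{ji})=-\int_B\!\int_Bg\,x_jy_i\,d^3x\,d^3y .
\]
The second identity bounds the symmetric part of $P$. The first then proves the estimate (\ref{korn}) on any bounded set from which all of $B$ is visible. The rigid field is built from $c$ and the antisymmetric part of $P$.

Because $\Sigma$ is smooth, every point of $\Omega\cup\Sigma$ has a neighbourhood whose liquid part sees some ball. Finitely many such sets cover $O\cap\Omega$. Since $\Omega$ is connected, we can add finitely many balls to make an overlapping chain. The rigid fields of two overlapping sets are close on the overlap. They belong to a six-dimensional space, so they are close on any bounded set. This proves Eq.~(\ref{korn}).

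Now let $\Omega$ be bounded, or let $\Omega$ and $p$ be periodic in one, two or three directions with a bounded cell. Suppose that no rigid field $M\neq0$ has $SM=0$ on all of $\Sigma$. By finite dimension, the same is true on some bounded piece $\Sigma_1$. Choose $O$ to contain one cell (or all of $\Omega$) and the $\xi_0$-neighbourhood of $\Sigma_1$.

Consider paths $x\to w\to y$ with a single reflection, at $w\in\Sigma_1$, and with legs $s_1,s_2<\xi_0$. Their measure is $d\Sigma\,d\gamma\,ds_1ds_2$. With $M$ from Eq.~(\ref{korn}),
\[
M(w)\cdot(k'-k)=[\Delta(y,k')-\Delta(x,k)]-(A-M)(y)\cdot k'+(A-M)(x)\cdot k .
\]
Square this and integrate. The right side gives at most $CD^{O'}$. The left side gives a positive definite quadratic form in $M$, by Eq.~(\ref{S}) and because almost every reflection has free legs of positive length. So $M$ itself is bounded in terms of $D^{O'}$, and $\int_{\rm cell}|A|^2\le CD^{O'}$. The translates of $O'$ overlap a bounded number of times. Summing over cells gives $\|A\|^2\le CD_{\xi_0}[A]$, that is, $\lambda_0>0$.

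Hence $\lambda_0=0$ requires $SM=0$ on $\Sigma$ for some $M\ne0$. This means that $M\cdot n=0$ everywhere and $M=0$ wherever $p>0$. A non-zero rigid field vanishes at most on a line, so $p\equiv0$. Finally, if $R$ is a period, then $M(r+R)-M(r)=b\times R$ is also tangent to $\Sigma$. With two independent periods, either $b=0$ or some $b\times R\ne0$. In both cases a constant vector is tangent to the walls. We arrive at the following statement.

\medskip\noindent
{\bf Theorem 1.} {\it If the walls are specular and $\Omega$ is invariant under a continuous translation, rotation or screw motion, then $T_c=T_{c0}$. If $\Omega$ is bounded, or periodic with a bounded cell, these conditions are also necessary. If it is periodic in two or three directions, they reduce to specular walls parallel to a fixed direction.}

\medskip
The conserved quantity $M\cdot k$ is a component of momentum, of angular momentum, or a combination of the two. For a bundle of helical strands with a common axis and pitch, $M=\hat z+q\,\hat z\times r$. The solution at $T_{c0}$ is then a polar state whose orbital vector follows the strands, although they are neither straight nor parallel. Corners are not needed for a suppression: a specular triaxial ellipsoid lowers $T_c$, whereas a spheroid does not. In a bounded or periodic system any patch of partly diffuse wall lowers it too.

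\section{Imperfect strands}

We now drop periodicity and find the size of the shift. Call an aerogel {\it $\varepsilon$-transparent on the scale $\rho$} if three conditions hold.
\begin{enumerate}
\item[(i)] In every ball of radius $\rho$, the solid has volume at most $\varepsilon\rho^3$ and the walls have area at most $\varepsilon\rho^2$.
\item[(ii)] At every $w\in\Sigma$, the cosine-law average of $\rho/l(w,k)$ is at most $\varepsilon$.
\item[(iii)] At every point of $\Omega$, at least a quarter of the directions have $l\ge\rho$.
\end{enumerate}
For example, take straight cylinders of radius $R$, with any orientations, whose axes are at least $d\gg R$ apart. At most $O(t^2/d^2)$ of them lie at a distance of order $t\gtrsim d$ from a point, and each hides a fraction $O(R/t)$ of the directions. The conditions therefore hold with $\varepsilon\sim R/\rho+(\rho R/d^2)\ln(d/R)$, whenever this is small.

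Let $B(r,\rho)$ be the ball of radius $\rho$ about $r$. For fields $a$ defined in all space put
\begin{equation}
\begin{gathered}
E[a]=\int\left\{\kappa_1\rho^2\left[|\nabla a|^2+2(\dv a)^2\right]+\kappa_2\rho\;a\cdot W(r)a\right\}d^3r,\\
W(r)=\frac{3}{4\pi\rho^3}\int_{\Sigma\cap B(r,\rho)}S\,d\Sigma,\qquad
\kappa_2=\frac{3\pi^2}{16},\qquad \mu=\inf_a\frac{E[a]}{\int|a|^2}.
\end{gathered}
\label{E}
\end{equation}
This is the Ginzburg--Landau form that one expects from the theory of small objects \cite{RV,Thu,RWS}. What has to be proved is that $\mu$ reproduces $\lambda(\rho)$ with a small {\it relative} error, however small $\mu$ may be.

Set $\xi=\rho=1$ and $D=D_1$. A bar over a field denotes its average over the unit ball about the given point, and $C$, $c$ are absolute positive constants. By (i), $W\le C\varepsilon$, and so $\mu\le C\varepsilon$. We shall also use the following bound. If $h\ge0$ is a function of $-k$ or of $k'$, with cosine-law average $h_{\rm av}$, then
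\begin{equation}
\int d\gamma\,[a\cdot(k'-k)]^2h\le\left[(1-p)(a\cdot n)^2+p|a|^2\right]h_{\rm av}\le4h_{\rm av}\,a\cdot Sa .
\label{h}
\end{equation}

\medskip\noindent{\it Upper bound.}
Take a smooth, compactly supported $a$ that nearly attains $\mu$, and use $A=\bar a$ as a trial field. Averaging reduces $\int|a|^2$ by at most $C\int|\nabla a|^2$. By (i), the solid carries at most $C\varepsilon\int|a|^2$. Hence $\|A\|^2\ge(1-C\varepsilon)\int|a|^2$.

Write $\Delta(X_s)-\Delta(X_0)=Y+J$. Here $Y$ is the integral of $k\cdot ek$ along the path, and $J$ is the sum of the jumps $J_j=A(w_j)\cdot(k_j'-k_j)$. As in Eq.~(\ref{tang}), the contribution of $Y^2$ to $D$ is at most the gradient term of $E[\bar a]$. By convexity this is at most the gradient term of $E[a]$.

Let $l_j^\pm$ be the lengths of the two free flights adjoining the $j$-th reflection. If the path has two or more reflections, each adjoins a flight that lies wholly within the path. Then $\sum_j\min(l_j^-,l_j^+)\le2s$. By the Cauchy inequality, for any number of reflections,
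\[
J^2\le\sum_jJ_j^2\left[1+2s\left(1/l_j^-+1/l_j^+\right)\right].
\]
Equations (\ref{flux}), (\ref{S}), (\ref{h}) and condition (ii) give
\[
\av{J^2}\le\frac s2(1+C\varepsilon s)\int_\Sigma A\cdot SA\;d\Sigma\le\frac s2(1+C\varepsilon s)\int a\cdot Wa .
\]
The last step is again convexity. Note that $\frac32\int sK\,ds=\kappa_2$.

The cross term occurs only on paths with a reflection. On a path through $w$ we have $Y^2\le Cs^2\int_{B(w,s+1)}|\nabla a|^2$. By Eq.~(\ref{flux}) and (i), such paths contribute at most $C\varepsilon s^3(1+s)^3\int|\nabla a|^2$ to $\av{Y^2}$. Use $2YJ\le\varepsilon^{1/2}J^2+\varepsilon^{-1/2}Y^2$ on them and integrate with $K(s)$. This gives $D[A]\le(1+C\sqrt\varepsilon)E[a]$, and so
\begin{equation}
\lambda(1)\le(1+C\sqrt\varepsilon)\,\mu .
\label{up}
\end{equation}

\medskip\noindent{\it Lower bound.}
Now $A$ is an arbitrary square-integrable field in $\Omega$ with finite $D$. We must construct from it a trial field for $E$. Fix a small $\eta>0$, then a large $\Lambda\ge2$ and a small $q_0<1$, both depending only on $\eta$. The symbol $o(1)$ denotes a quantity that tends to zero with $\varepsilon$ at fixed $\eta$, uniformly in the aerogel and in $A$.

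\smallskip
1. {\it Extension to all space.} Let $b(x)$ be the fraction of directions with $l(x,k)\le\Lambda$, and put $b=1$ in the solid. By Eq.~(\ref{flux}) and (i), the integral of $b$ over any unit ball is $O(\varepsilon)$. Let $G$ be the set where $b\le\sqrt\varepsilon$. Its complement has volume $o(1)$ in every unit ball. Define $u=A$ on $G$. For $x\notin G$ let $u(x)$ be the mean of $A$ over $G\cap B(x,1)$. Put $v=u-\bar u$ and
\[
N=\int\min(1,q^2)\,|\hat u(q)|^2\frac{d^3q}{(2\pi)^3},\qquad
Z(x)=\iint_{y,y'\in B(x,\Lambda+1)}|u(y)-u(y')|^2 .
\]
By Parseval's formula, $\int|v|^2\le CN$ and $\int|u(x+z)-u(x)|^2d^3x\le C(1+|z|^2)N$. Changing the order of integration, we find
\begin{equation}
\int Z\,d\nu=o(1)N
\label{Z}
\end{equation}
for any measure $\nu$ that has mass $o(1)$ in every unit ball. The area of the walls is such a measure.

We have $|\bar u(x)-\bar u(y)|^2\le CZ(x)$ for $|x-y|\le\Lambda$, and $|v(x)|^2\le CZ(x)$ for $x\notin G$. The latter, with Eq.~(\ref{Z}), gives
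\begin{equation}
\int\beta|v|^2=o(1)N
\label{beta}
\end{equation}
for any function $\beta\ge0$ that is $o(1)$ on $G$ and is bounded everywhere by a constant depending on $\Lambda$.

\smallskip
2. {\it Straight paths.} If there were no walls, paths with $1/\Lambda<s<\Lambda$ would contribute
\[
H=3\int_{1/\Lambda}^{\Lambda}K\,ds\int d^3x\,\big\langle\{[u(x+sk)-u(x)]\cdot k\}^2\big\rangle
=\int\hat u^*\cdot\Gamma(q)\hat u\,\frac{d^3q}{(2\pi)^3},
\]
where $\Gamma(q)=6\int_{1/\Lambda}^\Lambda K\langle(1-\cos(s\,q\cdot k))\,k\otimes k\rangle\,ds$. This matrix increases with $\Lambda$. It is continuous, positive definite for $q\ne0$, of order $q^2$ at small $q$, and has a positive limit at large $q$. Hence $H\ge cN$. Expanding the cosine, we can choose $\Lambda$ and $q_0$ so that
\begin{equation}
\Gamma(q)\ge(1-\eta)\,\kappa_1(q^2+2q\otimes q)\qquad\text{for }|q|<q_0 .
\label{Gam}
\end{equation}

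Discard the segments that meet a wall or have an end outside $G$. The weight $\beta(x)$ of discarded segments ending at $x$ is bounded, and is $o(1)$ on $G$. Writing $u=v+\bar u$, we bound their contribution to $H$ by $C\int\beta\,(|v|^2+Z)$. This is $o(1)N$ by Eqs.~(\ref{Z}) and (\ref{beta}). The remaining segments are true trajectories, with $u=A$ at both ends. So the part $D'$ of $D$ due to straight paths satisfies
\begin{equation}
D'\ge(1-o(1))H,\qquad N\le CD .
\label{straight}
\end{equation}

\smallskip
3. {\it Paths with one reflection.} Take paths $x\to w\to y$ with legs $s_1,s_2$, where $1/\Lambda<s_1+s_2<\Lambda$. Their weight is $3K(s_1+s_2)\,d\Sigma\,d\gamma\,ds_1ds_2$. Put $J=\bar u(w)\cdot(k'-k)$. For large $\Lambda$, the unrestricted integral of $J^2$ is at least $(1-\eta)\kappa_2\int_\Sigma\bar u\cdot S\bar u$.

Retain only the paths for which both rays from $w$ are free for a distance $\Lambda$ and both ends lie in $G$. By (ii), the obstructed directions have probability at most $\Lambda\varepsilon$. A set of volume $V$ has measure at most $(3V/4\pi)^{1/3}$ with respect to $ds\,dk/4\pi$ about any centre. So the ends outside $G$ also have weight $o(1)$, at every $w$. By Eq.~(\ref{h}), the discarded paths carry only $o(1)\int_\Sigma\bar u\cdot S\bar u$.

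On a retained path the change of $\Delta$ is $J+J'$, with
\[
J'^2\le C\left[|v(x)|^2+|v(y)|^2+Z(w)\right].
\]
Only a fraction $b(x)$ of the directions at $x$ can belong to such a path, and likewise at $y$. The integral of $J'^2$ is therefore bounded by a $\Lambda$-dependent multiple of $\int b|v|^2+\int_\Sigma Z\,d\Sigma=o(1)N$. Since $(J+J')^2\ge(1-\eta)J^2-J'^2/\eta$, these paths contribute to $D$ an amount
\begin{equation}
D''\ge(1-2\eta-o(1))\,\kappa_2\int_\Sigma\bar u\cdot S\bar u\;d\Sigma-o(1)N .
\label{one}
\end{equation}

\smallskip
4. {\it The trial field.} Let $a$ be the part of $u$ with $|q|<q_0$, so that $\int|u-a|^2\le N/q_0^2$. By Eq.~(\ref{Gam}), the gradient term of $E[a]$ is at most $H/(1-\eta)$. The integral $\int a\cdot Wa$ is the wall integral of the mean of $a(x)\cdot S(w)a(x)$ over $x\in B(w,1)$. The wall integral of the mean of $|a(x)-\bar u(w)|^2$ is at most
\[
C\varepsilon\int|a-u|^2+C\int_\Sigma Z\,d\Sigma=o(1)N .
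\]
Hence $\int a\cdot Wa\le(1+\eta)\int_\Sigma\bar u\cdot S\bar u+o(1)N$. With Eqs.~(\ref{straight}), (\ref{one}) and $D'+D''\le D$, we obtain
\begin{equation}
E[a]\le(1+C\eta+o(1))\,D .
\label{Ea}
\end{equation}

\smallskip
5. {\it The norm.} It remains to exclude concentration of $A$ in $\Omega\setminus G$. Fix $x$ in this set. Consider the pairs $(k,s)$ with $1/2<s<1$, a free segment, and $y=x+sk\in G$. By (iii) their measure $ds\,dk/4\pi$ is at least $1/8-o(1)>1/10$. The pairs with $|A(x)\cdot k|<|A(x)|/10$ have measure at most $1/20$. So the integral of $[A(x)\cdot k]^2$ over the first set is at least $c|A(x)|^2$. Also,
\[
[A(x)\cdot k]^2\le2\{[A(y)-A(x)]\cdot k\}^2+2|u(y)|^2 .
\]
Integration over $x$ gives $\int_{\Omega\setminus G}|A|^2\le CD+o(1)\int|u|^2$. Consequently
\[
\|A\|^2\le(1+o(1))\int|a|^2+CD/q_0^2 .
\]
Multiply by $\mu$ and use $\mu\int|a|^2\le E[a]$, Eq.~(\ref{Ea}) and $\mu\le C\varepsilon$. The result is $\mu\|A\|^2\le(1+C\eta+o(1))D$ for every $A$. Together with Eqs.~(\ref{up}), (\ref{scale}) and (\ref{delta}), this proves the second statement.

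\medskip\noindent
{\bf Theorem 2.} {\it For every $\eta>0$ there is an $\varepsilon>0$, depending only on $\eta$, such that $|\lambda(\rho)-\mu|\le\eta\mu$ for any aerogel that is $\varepsilon$-transparent on the scale $\rho$. If $\rho=\xi_0$, then
\begin{equation}
(1-\eta)\,\mu\le\ln\frac{T_{c0}}{T_c}\le(1+\eta)\,\mu .
\label{main}
\end{equation}
For a denser aerogel, with $\rho<\xi_0$, one has $(1-\eta)\mu\le\lambda_0\le(1+\eta)(\xi_0/\rho)^2\mu$.}

\medskip
The error in Eq.~(\ref{main}) is a small fraction of the shift itself. Multiple reflections and the distortion of the order parameter near the strands thus cannot produce a correction that outweighs a very small misalignment.

\section{Tilt and diffuse scattering}

Theorem 2 extends the converse to non-periodic aerogels. Let $W_Q$ be the mean of $W$ over a cube $Q$ of side $L$. Let $w(L)$ be the infimum, over all such cubes, of the least eigenvalue of $W_Q$. Divide space into cubes, and in each write $a=a_Q+a'$, where $a_Q$ is the mean. Then $\int_Q|a'|^2\le(L/\pi)^2\int_Q|\nabla a|^2$, and for $0<t<1$
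\begin{equation}
\int_Qa\cdot Wa\ge(1-t)\,w(L)L^3|a_Q|^2-\frac{C\varepsilon}{t\rho}\int_Q|a'|^2 .
\label{cube}
\end{equation}

Suppose $w(L)>0$ for some $L$. Keep so small a fraction of the potential term in $E$ that half the gradient term absorbs the last term of Eq.~(\ref{cube}). This shows that $\mu>0$. Suppose instead that $w(L)=0$ for all $L$. Trial fields of fixed direction, confined to one cube, give $\mu\le C\rho^2/L^2$ for all $L$, and so $\mu=0$. By Eq.~(\ref{scale}), the vanishing of $\lambda$ does not depend on the scale. Therefore:

\medskip\noindent
{\it An aerogel that is sufficiently transparent on some scale has $T_c=T_{c0}$ if and only if $w(L)=0$ for every $L$.}

\medskip
In other words, it must contain arbitrarily large regions in which the walls are arbitrarily close, in the mean, to being specular and parallel to one direction. Large voids count as such regions.

Now let $\rho=\xi_0$ and $\varepsilon L^2\ll\xi_0^2$. Taking $t$ to be a large enough multiple of $\varepsilon L^2/\xi_0^2$ in Eq.~(\ref{cube}), and using slowly varying fields along a unit vector $m$ for the upper bound, we get
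\[
(1-t)\,\kappa_2\xi_0\,w(L)\le\mu\le\kappa_2\xi_0\sup_Q\,m\cdot W_Qm .
\]
If all the cubes have the same $W_Q$, the shift is therefore $\kappa_2\xi_0$ times its least eigenvalue.

Consider circular strands of radius $R$ with total length $n_2$ per unit volume. Averaged around a strand, $S$ has the eigenvalue $p/4$ along the axis and $(1+7p/36)/2$ across it. For strands tilted by angles $\theta$ and distributed symmetrically about a preferred axis, the leading order is
\begin{equation}
\ln\frac{T_{c0}}{T_c}=\frac{3\pi^3}{16}\,n_2R\,\xi_0\left[\frac p2\,\overline{\cos^2\theta}+\Big(1+\frac{7p}{36}\Big)\overline{\sin^2\theta}\right],
\label{tilt}
\end{equation}
where the bar now denotes the average over strands. The case $p=\theta=0$ is the result of Ref.~\cite{F1}. For parallel, fully diffuse strands, the longitudinal and transverse eigenvalues are in the ratio $18:43$. Diffuse reflection alone thus does not remove the preference for the polar orientation, in agreement with Refs.~\cite{HTI,RWS}.

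As a check of $\kappa_2$, specular spheres with mean free path $\ell$ have $W=4/(3\ell)$. They give the known value $\delta=\pi^2\xi_0/4\ell$ \cite{Thu}. With this normalization, the transverse shift for ideal strands is $3\pi^2n_2Rv_F/32$, half the value printed in Ref.~\cite{F1}.

The uniformity assumed in Eq.~(\ref{tilt}) is essential. Let all the strands of a specular columnar aerogel be displaced along $x$ by $h\sin qz$. The field $A=(hq\cos qz,0,1)$ is tangent to them. With a slowly varying cut-off, Eq.~(\ref{tang}) gives, at any density,
\[
\lambda_0\le\frac{7\zeta(3)}{40}\,\xi_0^2h^2q^4 .
\]
For $q^2\ll n_2R/\xi_0$ this is far below the value (\ref{tilt}) computed from the mean tilt. The order parameter follows the strands and pays only for their curvature. For a periodic array the shift is nevertheless strictly positive, by Theorem 1.

\section{Conclusion}

The Anderson theorem for $p$-wave pairing holds when the walls conserve a quantity linear in the momentum. Parallel specular strands are one case; surfaces of revolution and helical bundles are the others. In a three-dimensionally periodic aerogel only the first is possible, so the conditions of Ref.~\cite{F1} are necessary there as well as sufficient. In a dilute aerogel the violation of the theorem is measured, sample by sample, by the eigenvalue (\ref{E}).

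These results concern the onset of pairing in the quasiclassical weak-coupling theory with non-magnetic walls. In a sample with large voids the onset may be local. Below $T_c$ the rotational and helical states have a non-uniform amplitude, and we make no claim about their thermodynamics. Theorem 1 needs no small parameter. Theorem 2 is asymptotic and excludes touching strands, and we have not computed $\varepsilon$ as a function of $\eta$. For real nafen, Eq.~(\ref{tilt}) should therefore be regarded as an estimate.

\end{document}
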